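\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\title{\bf Betti numbers of filtered modules\\ by way of Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a finitely generated module over a regular local ring $(R,\n)$, with an
$\n$-stable filtration $\MM$. Rossi and Sharifan proved that if $\gr_{\MM}(M)$ is
componentwise linear and has as many minimal generators as $M$, then the two modules have
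the same Betti numbers. We give a short proof which uses only the Koszul complex, the
definition of componentwise linearity, and the lemmas of Artin--Rees and Nakayama. It works
under a weaker hypothesis, and it also leads to their theorem that $M$ is a Koszul module.
\end{abstract}

\section*{Introduction}

Let $(R,\n,k)$ be a regular local ring and let $M$ be a finitely generated $R$-module. An
$\n$-stable filtration $\MM$ of $M$ gives a graded module $N=\gr_{\MM}(M)$ over the
polynomial ring $P=\gr_{\n}(R)$, whose Betti numbers bound those of $M$ from above. When all
these bounds are attained, $M$ is said to be of \emph{homogeneous type} with respect to
$\MM$ (see \cite{HRV,RS}). The motivating case compares a local ring $R/I$ with the
coordinate ring of its tangent cone.

The main result of Rossi and Sharifan \cite[Theorem 3.1]{RS} states that $M$ is of
homogeneous type if $N$ is componentwise linear and has the same minimal number of generators
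as $M$. Their proof has three parts. First, following Robbiano \cite{Rob}, the minimal
resolution of $N$ is lifted to a resolution of $M$ by means of standard bases. Next,
R\"omer's results on componentwise linear modules \cite{R} put the graded differentials in
block triangular form. Finally, an induction on the homological degree, which follows the
valuations of the entries in each block, shows that the lifted resolution is minimal.

We know of no other proof in the literature. Ahangari Maleki and Rossi \cite{AR} observe that
the argument of \cite{RS} carries over to arbitrary local rings. Caviglia and Varbaro
\cite[Theorem 5.4]{CV} prove a related statement for initial modules with respect to weights,
through a Buchberger criterion and a crystallization theorem. Sammartano \cite{Sa} replaces
matrix manipulations by a spectral sequence in a different theorem of Rossi and Sharifan, the
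one on consecutive cancellations.

The proof given here (Theorem \ref{main}) needs none of the three parts above, and it
constructs no resolution of $M$ or of $N$. Let $\m$ be the graded maximal ideal of $P$. The
hypothesis on generators says that the initial forms of the elements of $\n M$ lie in $\m N$.
Hence the initial form of a Koszul boundary of $M$ is a Koszul cycle with coordinates in
$\m N$. If this cycle has degree $p+1$, its coordinates lie in the submodule generated by
$N_p$. That submodule has a linear resolution, so the cycle is a boundary. It follows that
taking initial forms commutes with taking boundaries and cycles, and the Betti numbers agree.
By iterating along $M,\n M,\n^2M,\dots$ we also recover \cite[Theorem 3.6]{RS}, which says
that $M$ is a Koszul module (Theorem \ref{koszul}).

The separate ingredients are known. Filtering the Koszul complex goes back to Serre
\cite{Ser}. The approximation step is standard for filtered complexes (compare \cite{RoV} and
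the proof of \cite[Theorem 2.2]{Se2}). Proposition \ref{cycles} says that
$\Tor^P(k,\m N)\to\Tor^P(k,N)$ is zero. Maps of this kind were studied by \c{S}ega
\cite{Se1}, following Levin, and their vanishing for Koszul modules is contained in
\cite[Lemma 2.8]{Ng}. Our contribution is the observation that this vanishing, applied to the
initial forms of boundaries, already gives the theorem. None of these results is assumed
below.

\section{Preliminaries on initial forms and Koszul complexes}

We fix a regular local ring $(R,\n,k)$ and a regular system of parameters $x_1,\dots,x_n$.
Then $P=\gr_{\n}(R)=k[X_1,\dots,X_n]$, where $X_j$ is the class of $x_j$, and we set
$\m=(X_1,\dots,X_n)$. All modules are finitely generated. We write $\beta_i$ for the Betti
numbers, over $R$ or over $P$, and $\mu=\beta_0$ for the minimal number of generators.

A \emph{filtered module} is an $R$-module $M$ with a chain $\MM$ of submodules
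$M=M_0\supseteq M_1\supseteq\cdots$ such that $\n M_p\subseteq M_{p+1}$ for all $p$, with
equality for large $p$. We put $M^*=\gr_{\MM}(M)=\bigoplus_{p\ge0}M_p/M_{p+1}$, and we write
$[a]_p$ for the class of $a\in M_p$ in $M_p/M_{p+1}$. A submodule $V\subseteq M$ determines
the graded submodule $V^*\subseteq M^*$ with components
$$V^*_p=\{[v]_p : v\in V\cap M_p\}.$$
By the Artin--Rees lemma the chain $\{V\cap M_p\}$ makes $V$ a filtered module. In particular
\begin{equation}\label{AR}
V\cap M_q\subseteq \n V\qquad\text{for large } q.
\end{equation}

\begin{lemma}\label{count}
Let $U$ and $V$ be submodules of a filtered module $M$ with $\n V\subseteq U\subseteq V$.
Then $\dim_k V/U=\dim_k V^*/U^*$.
\end{lemma}

\begin{proof}
By (\ref{AR}), the modules $U+(V\cap M_p)$ descend from $V$ to $U$ in finitely many steps.
The successive quotients are
$(V\cap M_p)/\big((U\cap M_p)+(V\cap M_{p+1})\big)\simeq V^*_p/U^*_p$.
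\end{proof}

For an $R$-module $M$, let $K(M)=\bigoplus_{i=0}^nK_i(M)$ be the Koszul complex on
$x_1,\dots,x_n$ with coefficients in $M$. Its elements are vectors with coordinates in $M$,
and its differential $\partial$ is a matrix with entries $0$ and $\pm x_j$. We denote its
cycles, boundaries and homology by $Z(M)$, $B(M)$ and $H(M)$, adding a subscript $i$ for the
homological degree when needed. Since $K(R)$ resolves $k$, we have $H_i(M)=\Tor_i^R(k,M)$.
Thus
$$\n Z_i(M)\subseteq B_i(M)\qquad\text{and}\qquad \beta_i(M)=\dim_k Z_i(M)/B_i(M).$$
The same notation applies to a graded $P$-module $N$, with $X_j$ in place of $x_j$. We grade
$K(N)$ \emph{by the degree of the coordinates}. So $\partial$ raises degrees by one, and
$H_i(N)_p=\Tor_i^P(k,N)_{i+p}$.

If $M$ is filtered, the submodules $K(M_p)$ make $K(M)$ a filtered module, with
$K(M)^*=K(M^*)$. For $a\in K(M_p)$ we have
\begin{equation}\label{d}
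\partial a\in K(M_{p+1})\qquad\text{and}\qquad[\partial a]_{p+1}=\partial[a]_p .
\end{equation}

\section{Koszul cycles of componentwise linear modules}

Let $N$ be a graded $P$-module, and let $N_{\langle p\rangle}$ be the submodule generated by
$N_p$. The second notion below is due to Herzog and Hibi \cite{HH}.

\begin{definition}
The module $N$ has a \emph{$p$-linear resolution} if $\Tor_i^P(k,N)_j=0$ whenever
$j\ne i+p$, that is, if $H(N)$ is concentrated in degree $p$. It is \emph{componentwise
linear} if $N_{\langle p\rangle}$ has a $p$-linear resolution for every $p$.
\end{definition}

The main theorem needs only one property of these modules.

\begin{proposition}\label{cycles}
If $N$ is componentwise linear, then $Z(\m N)=B(N)$.
\end{proposition}

\begin{proof}
Every boundary is a cycle with coordinates in $\m N$. Conversely, let $z\in Z(\m N)$ be
homogeneous of degree $p+1$. Its coordinates lie in
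$(\m N)_{p+1}=P_1N_p\subseteq N_{\langle p\rangle}$. Since
$H(N_{\langle p\rangle})_{p+1}=0$, we get $z\in B(N_{\langle p\rangle})\subseteq B(N)$.
\end{proof}

The next fact is well known, and will be used only for Theorem \ref{koszul}.

\begin{remark}\label{mN}
If $N$ is componentwise linear, so is $\m N$. Indeed, put $L=N_{\langle p\rangle}$, so that
$(\m N)_{\langle p+1\rangle}=L_{\ge p+1}$. The Koszul complex of $L_{\ge p+1}$ is zero in
degrees $\le p$ and agrees with $K(L)$ in degrees $\ge p+1$. Its homology in degrees
$\ge p+2$ is therefore that of $L$, which is zero.
\end{remark}

\begin{example}\label{ex}
The converse of Proposition \ref{cycles} fails. Let $J=(X^3,X^2Y^2,Y^3)\subseteq k[X,Y]$.
Then $J_{\langle p\rangle}$ is zero for $p\le2$ and equals $\m^p$ for $p\ge4$. The Koszul
homology of $J_{\langle3\rangle}=(X^3,Y^3)$ is nonzero exactly in degrees $3$ and $5$, so $J$
is not componentwise linear. However $H(J_{\langle p\rangle})_{p+1}=0$ for all $p$, and the
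proof above gives $Z(\m J)=B(J)$.
\end{example}

\section{Equality of the Betti numbers}

We can now prove the theorem of Rossi and Sharifan.

\begin{theorem}[{\cite[Theorem 3.1]{RS}}]\label{main}
Let $M$ be a filtered module over the regular local ring $(R,\n)$, and put $N=\gr_{\MM}(M)$.
Suppose that
\begin{enumerate}
\item $\mu(M)=\mu(N)$;
\item $N$ is componentwise linear.
\end{enumerate}
Then $\beta_i(M)=\beta_i(N)$ for every $i\ge0$.
\end{theorem}

\begin{proof}
We have $\m N\subseteq(\n M)^*\subseteq N$. The first space has codimension $\mu(N)$ in $N$,
and the second has codimension $\mu(M)$ by Lemma \ref{count}. Hence
\begin{equation}\label{nM}
(\n M)^*=\m N .
\end{equation}

Put $W_p=B(M)\cap K(M_{p+1})$, a module which contains $\partial K(M_p)$. We claim that
\begin{equation}\label{strict}
W_p=\partial K(M_p)\qquad\text{for all } p\ge0.
\end{equation}
An element $b\in W_p$ is a cycle with coordinates in $\n M$, so $[b]_{p+1}\in Z(\m N)$ by
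(\ref{d}) and (\ref{nM}). By Proposition \ref{cycles} there is $a\in K(M_p)$ with
$[b]_{p+1}=\partial[a]_p$, which means that $b-\partial a\in W_{p+1}$. Thus
$W_p=\partial K(M_p)+W_{p+1}$ for all $p$, and by iteration $W_p=\partial K(M_p)+W_q$ for all
$q>p$. For large $q$ we have $W_q=W_p\cap K(M_{q+1})\subseteq\n W_p$ by (\ref{AR}), so
Nakayama's lemma gives (\ref{strict}).

Taking classes of degree $p+1$ in (\ref{strict}) gives $B(M)^*=B(N)$, both sides being zero
in degree $0$. By (\ref{d}) we have $Z(M)^*\subseteq Z(N)$. Conversely, let $c\in K(M_p)$ be
such that $[c]_p$ is a cycle. Then $\partial c\in W_{p+1}$, so by (\ref{strict}) we have
$\partial c=\partial a$ for some $a\in K(M_{p+1})$. Now $c-a$ is a cycle with class $[c]_p$.
Hence $Z(M)^*=Z(N)$, and Lemma \ref{count}, applied in $K_i(M)$, yields
\[
\beta_i(M)=\dim_k\frac{Z_i(M)}{B_i(M)}=\dim_k\frac{Z_i(M)^*}{B_i(M)^*}
=\dim_k\frac{Z_i(N)}{B_i(N)}=\beta_i(N).\qedhere
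\]
\end{proof}

For an ideal $I\subseteq\n$ filtered by $\{I\cap\n^p\}$, the associated graded module is the
ideal $I^*\subseteq P$ of initial forms, which defines the tangent cone of $R/I$. This gives
the first application in \cite{RS}.

\begin{corollary}
If $\mu(I)=\mu(I^*)$ and $I^*$ is componentwise linear, then $\beta_i(R/I)=\beta_i(P/I^*)$
for every $i\ge0$.
\end{corollary}

\begin{remark}
The second hypothesis of Theorem \ref{main} was used only through the equality
$Z(\m N)=B(N)$, so the theorem holds with this equality in its place. By Example \ref{ex},
this is a strictly weaker assumption. It says that $\Tor^P(k,N)\to\Tor^P(k,N/\m N)$ is
injective. Dually, $\mathrm{Ext}_P(N,k)$ is generated by $\mathrm{Hom}_P(N,k)$ over
$\mathrm{Ext}_P(k,k)$; that is, $N$ is \emph{quasi-Koszul} in the sense of Green and
Mart\'inez-Villa \cite{GM} (see also \cite[Section 2]{AB}).
\end{remark}

We call $M$ \emph{Koszul} if $\gr_{\n}(M)=\bigoplus_{j\ge0}\n^jM/\n^{j+1}M$ has a $0$-linear
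resolution; see \cite[Proposition 1.5]{HI} for equivalent conditions. The second theorem of
Rossi and Sharifan follows because the hypotheses of Theorem \ref{main} pass from $M$ to
$\n M$.

\begin{theorem}[{\cite[Theorem 3.6]{RS}}]\label{koszul}
Under the hypotheses of Theorem \ref{main}, the module $M$ is Koszul.
\end{theorem}

\begin{proof}
We have $B(M)\subseteq Z(\n M)\subseteq Z(M)$. By (\ref{d}), (\ref{nM}), Proposition
\ref{cycles} and the preceding proof, $Z(\n M)^*\subseteq Z(\m N)=B(N)=B(M)^*$. Lemma
\ref{count} therefore gives
\begin{equation}\label{local}
Z(\n M)=B(M).
\end{equation}
So the map $H(\n M)\to H(M)$ is zero, and the long exact sequence in Koszul homology yields
$$0\to H_1(M)\to H_1(M/\n M)\to H_0(\n M)\to0 .$$
Hence $\mu(\n M)=n\,\mu(M)-\beta_1(M)$. In the same way Proposition \ref{cycles} gives
$\mu(\m N)=n\,\mu(N)-\beta_1(N)$, and the two numbers are equal by Theorem \ref{main}. In
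view of (\ref{nM}) and Remark \ref{mN}, the module $\n M$ with the induced filtration again
satisfies both hypotheses. By induction (\ref{local}) applies to every $\n^jM$, that is,
\begin{equation}\label{powers}
Z(\n^{j+1}M)=B(\n^jM)\qquad\text{for all } j\ge0 .
\end{equation}

A Koszul cycle of $\gr_{\n}(M)$ of degree $j\ge1$ is the class of some $c\in K(\n^jM)$ with
$\partial c\in K(\n^{j+2}M)$. By (\ref{powers}) we have $\partial c=\partial a$ for some
$a\in K(\n^{j+1}M)$, and then $c-a\in Z(\n^jM)=B(\n^{j-1}M)$. So the class of $c$ is a
boundary, and $H(\gr_{\n}(M))$ is concentrated in degree $0$.
\end{proof}

\end{document}
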